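\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\Exp}{\mathtt{Exp}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\At}{\mathtt{At}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\hX}{\widehat{X}}
\newcommand{\seq}{\equiv_*}
\newcommand{\one}{\mathtt{1}}

\title{Processes Parametrised by an Infinitary Algebraic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmid, R\'o\.zowski, Silva and Rot attach to every finitary algebraic theory a process calculus with a complete axiomatisation of behavioural equivalence. We prove that completeness does not depend on the arities being finite. For every algebraic theory, and every substitution-invariant interpretation of unguarded recursion, the equations of the theory, an unfolding law and the unique fixed point rule for a single variable are sound and complete, although terms now denote infinite-state systems. The proof is based on a method for gluing partial solutions. The method also applies to star fragments. With stars indexed by terms, Milner-style axioms are complete for non-terminating expressions over every theory, and one further rule makes them complete for all expressions.
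\end{abstract}

\section{Introduction}

Milner's axioms for finite-state processes~\cite{milner84} fall into two groups. The first governs nondeterministic choice. The second says that $\mu v~e$ solves the equation $v=e$, and that it is the only solution when $v$ is guarded. Schmid, R\'o\.zowski, Silva and Rot showed that the first group may be replaced by any algebraic theory whose operations have finite arity, without loss of completeness~\cite[Corollary~5.1]{srsr}.

Many kinds of branching are not finite. In CCS, a process that reads a natural number is a sum indexed by $\mathbb N$~\cite{milner89}. A second example is a process that samples from a geometric distribution, which is a countable convex combination. A third is a case distinction on a store with infinitely many values. Each is described by an algebraic theory with operations of infinite arity.

The syntax, semantics and axioms of~\cite{srsr} make sense for these theories, but the completeness proof does not carry over. That proof turns a term into a finite system of equations and eliminates the unknowns one at a time. With infinite arities, a single binder can produce infinitely many inequivalent states, each with a transition to all the others. The usual treatment of infinite-state processes adds infinite recursive specifications to the syntax and a uniqueness rule for infinitely many unknowns to the axioms~\cite{vgm,vg25}.

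We show that neither addition is needed. The idea is to treat the behaviours themselves as unknowns. Each subterm determines a set of behaviours that may be infinite, but whose equations are controlled by finitely many values, one for each enclosing binder. We prove that solutions on such sets can be glued together, however the sets overlap.

Gluing also applies to \emph{star fragments}, the analogues of regular expressions introduced in~\cite{srsr}. Their axiomatisation is left open there, and the general completeness theorem of Kapp\'e and Schmid~\cite{ks} covers only expressions without skip, over finitary theories subject to two further conditions.

Our contributions are the following.
\begin{itemize}
\item We prove soundness and completeness for every algebraic theory, with no restriction on arities (Theorem~\ref{thm:main}). The interpretation of unguarded recursion is a parameter. Uniqueness of solutions for arbitrary infinite guarded systems follows from the one-variable rule (Corollary~\ref{cor:rsp}).
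\item We show that the unfolding axiom printed in~\cite{srsr} is unsound for nested unguarded recursion, and we identify a restriction that is sound and still complete (Remark~\ref{rem:r1}).
\item We axiomatise star expressions, with stars indexed by terms, over every theory (Theorem~\ref{thm:star}). For expressions that can terminate we use an additional rule, so this does not settle Question~1 of~\cite{srsr} as it is posed.
\end{itemize}
Sections~\ref{sec:types} and~\ref{sec:spec} set up the calculi, and Section~\ref{sec:glue} develops the gluing method. Sections~\ref{sec:related} and~\ref{sec:future} discuss earlier work and remaining questions. Proofs omitted from the main text are in the appendices.

\section{Process Types with Infinitary Branching}\label{sec:types}

We assume the axiom of choice and fix an infinite regular cardinal $\kappa$. A bar denotes a family of size less than $\kappa$, as in $\bar e=(e_i)_{i\in I}$.

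\paragraph*{Theories and Their Free Algebras}
An \emph{algebraic theory} $(S,\Eq)$ consists of a set $S$ of operations, each of arity less than $\kappa$, and a set $\Eq$ of equations between $S$-terms. Terms are well-founded trees, so they have fewer than $\kappa$ nodes. Every set of operations is bounded by some $\kappa$, and $\kappa=\omega$ is the setting of~\cite{srsr}. We write $MX$ for the free $(S,\Eq)$-algebra on $X$, whose elements are $S$-terms over $X$ modulo $\Eq$. Given sets $V$ of \emph{variables} and $A$ of \emph{actions}, processes are coalgebras for the functor
\[
B=M(V+A\times\Id).
\]

\begin{assumption}
The signature $S$ contains a constant $0$, and $|V|\ge\kappa$.
\end{assumption}

For $\kappa=\omega$, both conditions are also imposed in~\cite{srsr}. The second ensures that fresh variables exist. We make no assumption about $\Eq$.

\begin{example}\label{eg:theories}
The three examples of the introduction are given by the monads of countable subsets, of countably supported subdistributions, and by $(1+\Id)^{\At}$ for an infinite set $\At$. For a less familiar example, take an $\omega$-ary operation with the equation $\lim(x_0,x_1,\dots)=\lim(x_1,x_2,\dots)$. This element can be written using any tail of its variables but cannot be written without variables. A state therefore need not have a least set of successors.
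\end{example}

\paragraph*{Unguarded Recursion}
In~\cite{srsr} an unguarded recursive call is deadlock, whereas in~\cite{stark} it is resolved by a least fixed point. We cover both, following an idea of Schmid~\cite{ordered,thesis}.

\begin{definition}
A \emph{resolution} is a family of maps $(-)^\dagger:M(\{x\}+X)\to MX$, one for each set $X$, such that $y^\dagger=y$ for $y\in X$, and
\begin{equation}\label{eq:nat}
p(x,\bar q)^\dagger=p^\dagger(\bar q)
\end{equation}
for every $S$-term $p(x,\bar y)$ and every family $\bar q$ in $MX$.
\end{definition}

In particular, $p^\dagger=p$ if $x$ does not occur in $p$.

\begin{example}
Every theory has the \emph{deadlock resolution} $p(x,\bar y)^\dagger=p(0,\bar y)$. For subdistributions there is also the resolution that sends $rx+\theta$ to $\theta/(1-r)$ if $r<1$, and to $0$ if $r=1$. It extends the semantics of Stark and Smolka to countable probabilistic choice.
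\end{example}

\section{Process Terms}\label{sec:spec}

Fix a theory and a resolution. The set $\Exp$ of \emph{process terms} consists of the well-founded trees generated by
\[
e::= v\mid \sigma(\bar e)\mid ae\mid \mu v~e\qquad(v\in V,\ \sigma\in S,\ a\in A),
\]
taken up to renaming of bound variables. For $\theta:V\to\Exp$, we write $e\theta$ for simultaneous capture-avoiding substitution. A variable is \emph{guarded} in $e$ if each of its free occurrences lies under an action, and \emph{unguarded} otherwise. A term is \emph{well-guarded} if $v$ is guarded in $f$ for each of its subterms $\mu v~f$. Substituting well-guarded terms into a well-guarded term gives a well-guarded term.

\paragraph*{Small-step Semantics}
Let $(-)^{\dagger v}$ be the map on $B\Exp$ that applies the resolution with $v$ in the role of $x$. Let $\delta_{g/v}$ be the $S$-homomorphism on $B\Exp$ that fixes variables and sends $(a,e)$ to $(a,e[g/v])$. The coalgebra $\epsilon:\Exp\to B\Exp$ is defined by
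\begin{align*}
\epsilon(v)&=v, & \epsilon(\sigma(\bar e))&=\sigma(\epsilon(e_i))_i,\\
\epsilon(ae)&=(a,e), & \epsilon(\mu v~e)&=\delta_{\mu v\,e/v}\bigl(\epsilon(e)^{\dagger v}\bigr).
\end{align*}
For $\kappa=\omega$ and the deadlock resolution, this is the semantics of~\cite{srsr}.

\begin{example}\label{eg:clique}
With countable sums, let $G=\mu v~\sum_{n\ge1}a(v+b^n0)$. The $a$-successors of $G$ are the terms $G+b^n0$. They are pairwise non-bisimilar, and each has an $a$-transition to all of them. Deleting finitely many states leaves an infinite complete graph. Nevertheless, every one of these states is a simple function of $G$.
\end{example}

\section{Behavioural Equivalence and Partial Solutions}\label{sec:glue}

The functor $B$ preserves $\kappa$-filtered colimits, so it has a final coalgebra $(Z,\zeta)$~\cite{barr}. Its states are called \emph{behaviours}. We write $\sem-:\Exp\to Z$ for the unique homomorphism, and call $e$ and $f$ \emph{behaviourally equivalent} if $\sem e=\sem f$.

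Let $\Alg$ be an $S$-algebra satisfying $\Eq$, with an element $v^\Alg$ for each variable and a unary operation $x\mapsto ax$ for each action. In both applications, $\Alg$ consists of expressions modulo provable equality.

A \emph{valuation} is a function $X:Z\to\Alg$. Its \emph{unfolding} $\hX:Z\to\Alg$ is $\zeta$ followed by the $S$-homomorphism $BZ\to\Alg$ with $v\mapsto v^\Alg$ and $(a,z)\mapsto aX(z)$. For a term $g$ we abbreviate $\hX(\sem g)$ to $\hX(g)$. Since $\sem-$ is a homomorphism,
\begin{equation}\label{eq:hat}
\hX(v)=v^\Alg,\qquad \hX(ag)=aX(\sem g),\qquad \hX(\sigma(\bar g))=\sigma(\hX(g_i))_i .
\end{equation}

\begin{definition}
A valuation $X$ \emph{solves} $W\subseteq Z$ if $X(w)=\hX(w)$ for all $w\in W$. The set $W$ is \emph{solvable} if, for every valuation $Y$, some valuation solves $W$ and agrees with $Y$ outside $W$.
\end{definition}

The set $W$ need not be closed under transitions, and the values outside it act as parameters.

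Fix a set $D\subseteq Z$ and a set of \emph{permitted lengths} $n\in\mathbb N$. For each permitted $n$, fix a set of functions $\Alg^n\to\Alg$, called \emph{contexts}. We require that $1$ is permitted and that the identity is a context.

\begin{definition}
A \emph{parametrisation} of $W\subseteq Z$ consists of a \emph{base} $\bar r\in Z^n$ of permitted length and an $n$-ary context $f_w$ for each $w\in W$. A valuation $X$ \emph{follows} it if
\[
X(w)=f_w(\hX(r_1),\dots,\hX(r_n))\qquad\text{for all }w\in W.
\]
The parametrisation is \emph{valid} if every valuation that solves $W$ follows it. A \emph{block over $\bar r$} is a solvable subset of $D$ that has a valid parametrisation with base $\bar r$.
\end{definition}

The base need not lie in $W$. In Example~\ref{eg:clique}, the behaviours $\sem{G+b^n0}$ have a valid parametrisation with base $\sem G$, with contexts $x\mapsto x+bY_n$, once the values $Y_n$ at the behaviours $\sem{b^{n-1}0}$ are fixed.

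We say that the data above form a \emph{gluing structure} if the following hold for every valuation $Y$.
\begin{itemize}
\item[(G1)] Given a parametrisation of $W$, exactly one valuation follows it and agrees with $Y$ outside $W$.
\item[(G2)] Given parametrisations of $W_1$ and $W_2$, there are valuations $X_1$ and $X_2$ that follow the first and the second respectively, agree with $Y$ outside $W_1\cup W_2$, and agree with each other outside $W_1\cap W_2$.
\item[(G3)] If $I\subseteq D$, at most one valuation solves $I$ and agrees with $Y$ outside $I$.
\end{itemize}
The first two conditions involve only finitely many unknowns, namely the values of the unfoldings at the bases. The third asserts uniqueness only. Together they give existence of solutions for infinite systems.

\begin{proposition}[Gluing]\label{prop:glue}
In a gluing structure:
\begin{enumerate}
\item[(a)] if $z\in D$, then $\{z\}$ is a block over $z$;
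\item[(b)] the union of two blocks, over any bases, is solvable;
\item[(c)] the union of any family of blocks over $\bar r$ is a block over $\bar r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first observe:
\begin{center}
$(*)$\quad a valuation that follows a valid parametrisation of a solvable set $W$ solves $W$.
\end{center}
Indeed, if $X$ follows it, let $X'$ solve $W$ and agree with $X$ outside $W$. Then $X'$ follows it by validity, so $X'=X$ by (G1).

(a) Solving $\{z\}$ is the same as following the parametrisation with base $z$ and the identity context. Solvability is given by (G1).

(b) Given $Y$, apply (G2) to valid parametrisations of the blocks $W_1$ and $W_2$. By $(*)$, $X_1$ solves $W_1$ and $X_2$ solves $W_2$. Both solve $W_1\cap W_2$, and they agree outside it. Hence $X_1=X_2$ by (G3), and this valuation solves $W_1\cup W_2$.

(c) Enumerate the family as $(W_i)_{i<\lambda}$ and put $U_\alpha=\bigcup_{i<\alpha}W_i$. For $w\in U_\lambda$, take $f_w$ from a valid parametrisation over $\bar r$ of the first $W_i$ that contains $w$. These contexts give a valid parametrisation of every $U_\alpha$. We prove by induction that $U_\alpha$ is solvable. The case $\alpha=0$ is trivial, and the successor case is (b). If $\alpha$ is a limit and $Y$ is given, (G1) provides an $X$ that follows the parametrisation of $U_\alpha$ and agrees with $Y$ elsewhere. It follows the parametrisation of each $U_\beta$ with $\beta<\alpha$, so it solves each such $U_\beta$ by $(*)$. Hence it solves $U_\alpha$.
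\end{proof}

\section{Axioms for Behavioural Equivalence}\label{sec:axioms}

Let $\equiv$ be the least congruence on $\Exp$ that contains all instances of $\Eq$ and is closed under the following, where $p(x,\bar y)$ ranges over $S$-terms:
\begin{align*}
(\mathsf{R1})\quad & \mu v~p(v,\bar e)=p^\dagger(\bar e)\,[\mu v~p(v,\bar e)/v] && \text{if $v$ is guarded in every $e_i$},\\
(\mathsf{R3})\quad & g=e[g/v]\ \text{ implies }\ g=\mu v~e && \text{if $v$ is guarded in $e$}.
\end{align*}
The labels are those of~\cite{srsr}, whose axiom $(\mathsf{R2})$ is the renaming of bound variables. Derivations are well-founded trees, and the congruence rule for $\sigma$ has one premise for each argument. Taking $p=y$ in $(\mathsf{R1})$ gives $\mu v~e\equiv e[\mu v~e/v]$ whenever $v$ is guarded in $e$.

\begin{theorem}\label{thm:main}
For every algebraic theory, every resolution and all $e,f\in\Exp$,
\[
e\equiv f\quad\text{if and only if}\quad\sem e=\sem f.
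\]
\end{theorem}

\begin{remark}\label{rem:r1}
In the February 2022 version of~\cite{srsr}, $(\mathsf{R1})$ replaces every unguarded occurrence of $v$ by $0$, including occurrences under another binder. That is unsound, even for finite sums. It equates
\[
G=\mu v~\bigl(b0+\mu w~(v+aw)\bigr)\qquad\text{with}\qquad b0+\mu w~(0+aw).
\]
But $G$ has an $a$-transition to $\mu w~(G+aw)$, which can perform $b$, while the second term cannot perform $b$ after $a$. For the deadlock resolution, our $(\mathsf{R1})$ is the special case in which no unguarded occurrence of $v$ lies under another binder. Theorem~\ref{thm:main} therefore implies the completeness theorem of~\cite{srsr}.
\end{remark}

\paragraph*{Soundness}
One direction of the theorem is a consequence of the next lemma, because $\sem-$ factors through every coalgebra homomorphism out of $(\Exp,\epsilon)$.

\begin{lemma}\label{lem:sound}
The relation $\equiv$ is the kernel of a coalgebra homomorphism.
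\end{lemma}

\paragraph*{Completeness}
We begin by removing unguarded recursion.

\begin{lemma}\label{lem:wg}
Every term is $\equiv$-equivalent to a well-guarded term.
\end{lemma}

Take $\Alg=\Exp/{\equiv}$ with $v^\Alg=[v]$, and $D=\{\sem e\mid e\in\Exp\}$. All finite lengths are permitted. A term $e$ and distinct variables $v_1,\dots,v_n$ \emph{define} the context
\[
([g_1],\dots,[g_n])\mapsto\bigl[e[g_1/v_1,\dots,g_n/v_n]\bigr].
\]
A context is \emph{guarded in} a set of arguments if it has a defining term in which the corresponding variables are guarded.

An \emph{environment} is a finite substitution $\theta=[g_1/v_1,\dots,g_n/v_n]$. Write $\sem\theta$ for $(\sem{g_1},\dots,\sem{g_n})$ and $\hX(\theta)$ for $(\hX(g_1),\dots,\hX(g_n))$. For well-guarded $e$, we collect the behaviours that occur after an action of $e$:
\begin{align*}
W(v,\theta)&=\emptyset, & W(\sigma(\bar e),\theta)&=\textstyle\bigcup_iW(e_i,\theta),\\
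W(ae,\theta)&=\{\sem{e\theta}\}\cup W(e,\theta), & W(\mu v~e,\theta)&=W(e,\theta^+).
\end{align*}
In the last clause, $v$ is chosen different from the $v_j$ and not free in the $g_j$, and $\theta^+$ extends $\theta$ by $v\mapsto(\mu v~e)\theta$. Every $W(e,\theta)$ is a subset of $D$.

The next lemma computes the unfolding of a partial solution. It cuts a term at every action that leaves the solved set, and inserts the parameter found there.

\begin{lemma}\label{lem:cut}
Let $I\subseteq Z$, let $Y$ be a valuation, let $e$ be well-guarded, and let $\theta$ be an environment with variables $v_1,\dots,v_n$. There is an $n$-ary context $C$, guarded in $\{j\mid v_j\text{ is guarded in }e\}$, such that
\[
\hX(e\theta)=C(\hX(\theta))
\]
for every $X$ that solves $I$ and agrees with $Y$ outside $I$. If $W(e,\theta)\subseteq I$, then $C$ can be taken to be the context defined by $e$ and $v_1,\dots,v_n$.
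\end{lemma}

This gives (G3). Conditions (G1) and (G2) come from solving finite systems.

\begin{lemma}\label{lem:structure}
The algebra $\Exp/{\equiv}$, with these contexts and this set $D$, is a gluing structure.
\end{lemma}

A structural induction with Proposition~\ref{prop:glue} then yields the existence of solutions.

\begin{lemma}\label{lem:blocks}
For every well-guarded $e$ and every environment $\theta$, the set $W(e,\theta)$ is a block over $\sem\theta$.
\end{lemma}

\begin{proof}[Proof of completeness in Theorem~\ref{thm:main}]
Suppose $\sem e=\sem f$. By Lemma~\ref{lem:wg} and soundness, we may assume that $e$ and $f$ are well-guarded. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:glue}(b), some valuation $X$ solves $W(e,\emptyset)\cup W(f,\emptyset)$. The last part of Lemma~\ref{lem:cut} gives
\[
[e]=\hX(\sem e)=\hX(\sem f)=[f].\qedhere
\]
\end{proof}

As a consequence, the uniqueness rule for systems of arbitrary size is admissible.

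\begin{corollary}\label{cor:rsp}
Let $(x_i=e_i)_{i\in I}$ be a system of any size, where the $x_i$ are distinct variables, all guarded in every $e_j$. Let $\phi$ and $\psi$ be substitutions that fix all other variables. If $\phi(x_i)\equiv e_i\phi$ and $\psi(x_i)\equiv e_i\psi$ for all $i$, then $\phi(x_i)\equiv\psi(x_i)$ for all $i$.
\end{corollary}

\section{Star Expressions}\label{sec:star}

In this section we use the deadlock resolution. The star $e^{(\sigma)}$ of~\cite{srsr} chooses between its body and its exit by means of a binary operation. To treat all theories, we allow this choice to be made by a term.

\begin{definition}
A \emph{shape} is an $S$-term $t(\bar x;\bar y)$ whose variables are divided into \emph{body} variables $\bar x$ and \emph{exit} variables $\bar y$. A set $\mathcal L$ of shapes is \emph{sufficient} if every shape $p(\bar x;\bar y)$ is equal modulo $\Eq$ to
\[
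t\bigl((p_i(\bar x))_i;(q_j(\bar y))_j\bigr)
\]
for some $t\in\mathcal L$ and some $S$-terms $p_i$ and $q_j$.
\end{definition}

The set of all shapes is sufficient for every theory. Fix a sufficient $\mathcal L$. \emph{Star expressions} are generated by
\[
e,f::=\one\mid a\mid\sigma(\bar e)\mid ef\mid t^*(\bar e;\bar f)\qquad(a\in A,\ \sigma\in S,\ t\in\mathcal L).
\]
As in~\cite{srsr}, they denote process terms with one distinguished variable $u$. The translation preserves $S$-operations and is otherwise given, with $v$ fresh, by
\[
\one\mapsto u,\qquad a\mapsto au,\qquad ef\mapsto e[f/u],\qquad t^*(\bar e;\bar f)\mapsto\mu v~t\bigl((e_i[v/u])_i;\bar f\bigr).
\]
We write $\sem e$ for the behaviour of the translation.

The \emph{guarded} expressions are defined inductively. Every $a$ is guarded, $\sigma(\bar e)$ is guarded if all $e_i$ are, $ef$ is guarded if $e$ or $f$ is, and $t^*(\bar e;\bar f)$ is guarded if all $f_j$ are. In the translation of a guarded expression, $u$ is guarded.

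Let $\seq$ be the least congruence on star expressions that contains all instances of $\Eq$ and is closed under the following, where the $p_i$ range over $S$-terms:
\begin{align*}
(\mathsf{S1})\quad& \one e=e=e\one,\qquad e(fg)=(ef)g,\\
(\mathsf{S2})\quad& \sigma(\bar e)f=\sigma(e_if)_i,\\
(\mathsf{S3})\quad& t^*\bigl((p_i(\one,\bar g))_i;\bar f\bigr)=t^*\bigl((p_i(0,\bar g))_i;\bar f\bigr)&&\text{if $\bar g$ is guarded},\\
(\mathsf{S4})\quad& t^*(\bar e;\bar f)=t\bigl((e_i\,t^*(\bar e;\bar f))_i;\bar f\bigr)&&\text{if $\bar e$ is guarded},\\
(\mathsf{S5})\quad& g=t\bigl((e_ig)_i;\bar f\bigr)\ \text{ implies }\ g=t^*(\bar e;\bar f)&&\text{if $\bar e$ is guarded}.
\end{align*}
A family is guarded if all its members are. Note that $(\mathsf{S2})$ includes $0f=0$.

\begin{theorem}\label{thm:star}
For every algebraic theory, every sufficient $\mathcal L$ and all star expressions $e$ and $f$:
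\begin{enumerate}
\item[(i)] $\sem{e0}=\sem{f0}$ if and only if $e0\seq f0$;
\item[(ii)] if the action $b$ occurs in neither $e$ nor $f$, then $\sem e=\sem f$ if and only if $eb0\seq fb0$.
\end{enumerate}
\end{theorem}

Consequently, if proofs may use an auxiliary action, we obtain a sound and complete axiomatisation by adding the rule
\[
(\mathsf F)\qquad eb0=fb0\ \text{ implies }\ e=f\qquad\text{if $b$ occurs in neither $e$ nor $f$}.
\]
It is needed at most once, as the last step of a derivation.

The proof of (i) is a second application of Proposition~\ref{prop:glue}. An expression $k$ of the form $e0$ satisfies $kg\seq k$, so it can be placed inside a loop without creating a second exit. This is what makes the analogue of Lemma~\ref{lem:cut} available.

\begin{example}
For semilattices, guarded semilattices and pointed convex algebras, the binary operations $x+_\sigma y$ form a sufficient set. One separates, respectively, the summands, the atoms or the probability mass belonging to $\bar x$ from the rest. Reading $\sigma^*(e;f)$ as $e^{(\sigma)}f$ then recovers the syntax of~\cite{srsr}.

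In these theories, a term $p(x,\bar y)$ that depends on $x$ has the form $p'(\bar y)+_\tau x$, so $(\mathsf{S3})$ follows from the axiom $(e+_\tau\one)^{(\sigma)}=(e+_\tau0)^{(\sigma)}$. Hence $(\mathsf{S1})$--$(\mathsf{S5})$ are derivable from the system $\Eq^*$ of~\cite{srsr} together with right distributivity, which is noted there but left off the list of axioms.

The binary operations are also sufficient for the first three theories of Example~\ref{eg:theories}. For convex semilattices, for which~\cite{srsr} proposes no complete system, Theorem~\ref{thm:star} applies with all shapes.
\end{example}

\section{Related Work}\label{sec:related}

The calculi and axioms studied here are those of Schmid, R\'o\.zowski, Silva and Rot~\cite{srsr}, which descend from Milner~\cite{milner84} and Salomaa~\cite{salomaa}. Lemma~\ref{lem:finite} below is Milner's elimination argument. Schmid~\cite{ordered,thesis} treats unguarded recursion by operators on the branching theory, for finitary theories, and our resolutions are modelled on these.

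Van Glabbeek and Middelburg~\cite{vgm} prove completeness for ACP with infinite guarded specifications, and van Glabbeek~\cite{vg25} does so for GSOS languages. These results use infinite specifications and the corresponding uniqueness rule. Our language is less expressive, since recursion binds one variable at a time, and the difficulty is to carry out the proof inside it.

Solving the equations of the minimal system, instead of those of a bisimulation, is the strategy of Grabmayer and Fokkink~\cite{gf}. Grabmayer~\cite{grabmayer} proved Milner's axioms for regular expressions complete. His proof uses uniqueness of solutions to identify bisimilar states that cannot be merged, and Proposition~\ref{prop:glue}(b) uses uniqueness for a similar purpose. For finite sums, his theorem is stronger than Theorem~\ref{thm:star}, as it needs no rule $(\mathsf F)$. Fokkink~\cite{fokkink} had earlier axiomatised perpetual loops.

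Stars indexed by terms occur in Schmid's polystar fragments~\cite{ordered} and in the work of Kapp\'e and Schmid~\cite{ks}. Sufficiency is a variant of their notion of malleability. Their theorem needs no additional rule, but concerns skip-free expressions over finitary malleable theories that admit a support.

The completeness theorems for GKAT in~\cite{gkat} and for its probabilistic extension in~\cite{probgkat} assume uniqueness for all finite systems. The return values of~\cite{probgkat} behave like our expression $b0$. Rules with a freshness condition, such as $(\mathsf F)$, are familiar from modal logic~\cite{gabbay}.

\section{Future Work}\label{sec:future}

We have shown that the one-variable recursion axioms are complete for every algebraic theory. For star expressions, we have not determined the theories for which $(\mathsf F)$ is redundant. Nor have we determined those for which it can be replaced by finitely many rules without a freshness condition. Countable sums and countable probabilistic choice are natural first cases.

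It would also be useful to describe the behaviours denoted by process terms without reference to syntax. For finitary theories they are the behaviours of finite coalgebras. Example~\ref{eg:clique} shows that in general their transition graphs can be very dense.

\appendix

\section{Notes on Substitution}\label{app:sub}

For a substitution $\theta$, let $\theta^\sharp$ be the $S$-homomorphism on $B\Exp$ with $v\mapsto\epsilon(\theta(v))$ and $(a,e)\mapsto(a,e\theta)$.

\begin{lemma}\label{lem:sub}
Let $e\in\Exp$.
\begin{enumerate}
\item[(i)] The element $\epsilon(e)$ is represented by an $S$-term whose leaves are variables unguarded in $e$ and pairs $(a,e')$. These pairs use only actions of $e$, and every free variable of $e'$ is free in $e$.
\item[(ii)] For every substitution $\theta$, we have $\epsilon(e\theta)=\theta^\sharp(\epsilon(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction, and only the case $G=\mu v~e$ needs comment. (Carried out for renamings alongside the definition of $\epsilon$, the same induction shows that $\epsilon(G)$ does not depend on the name $v$.)

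For (i), equation~\eqref{eq:nat} shows that $\epsilon(e)^{\dagger v}$ can be written using the leaves of $\epsilon(e)$ other than $v$. The map $\delta_{G/v}$ then removes the free occurrences of $v$ from the pairs.

For (ii), choose $v$ not free in $\theta(w)$ for any $w$ free in $G$, and put $\theta(v)=v$. By (i), $\theta^\sharp$ sends the leaves of $\epsilon(e)$ other than $v$ to elements that can be written without the leaf $v$. The induction hypothesis and~\eqref{eq:nat} therefore give
\[
\epsilon(G\theta)=\delta_{G\theta/v}\bigl((\theta^\sharp\epsilon(e))^{\dagger v}\bigr)=\delta_{G\theta/v}\,\theta^\sharp\bigl(\epsilon(e)^{\dagger v}\bigr).
\]
It remains to see that $\delta_{G\theta/v}\,\theta^\sharp$ and $\theta^\sharp\,\delta_{G/v}$ agree on the leaves of $\epsilon(e)^{\dagger v}$. On a variable $w$ both give $\epsilon(\theta(w))$, by (i). On a pair $(a,e')$ they agree because $e'\theta[G\theta/v]=e'[G/v]\theta$.
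\end{proof}

In particular,
\begin{equation}\label{eq:gsub}
\epsilon(e)^{\dagger v}=\epsilon(e)\quad\text{and}\quad\epsilon(e[g/v])=\delta_{g/v}(\epsilon(e))\qquad\text{if $v$ is guarded in $e$}.
\end{equation}

\begin{lemma}\label{lem:subcong}
If $e\equiv f$ and $\theta(v)\equiv\theta'(v)$ for all $v$, then $e\theta\equiv f\theta'$.
\end{lemma}

\begin{proof}
We have $f\theta\equiv f\theta'$ by induction on $f$. We have $e\theta\equiv f\theta$ by induction on the derivation of $e\equiv f$, for all $\theta$ at once. At a binder, modify $\theta$ so that it sends the bound variable to a fresh one. This preserves guardedness of that variable, so instances of $(\mathsf{R1})$ and $(\mathsf{R3})$ are sent to instances of the same rules.
\end{proof}

\section{Proofs from Section~\ref{sec:axioms}}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $q:\Exp\to\Exp/{\equiv}$ be the quotient map and put $k=B(q)\circ\epsilon$. It suffices to show that $e\equiv f$ implies $k(e)=k(f)$, for then $k$ induces a coalgebra structure on the quotient that makes $q$ a homomorphism.

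By Lemma~\ref{lem:subcong}, $\delta_{g/v}$ descends to a map $\delta_{[g]/v}$ on $B(\Exp/{\equiv})$ that depends only on the class of $g$. By~\eqref{eq:nat}, $B(q)$ commutes with $(-)^{\dagger v}$. Hence
\begin{equation}\label{eq:k}
k(\mu v~e)=\delta_{[\mu v\,e]/v}\bigl(k(e)^{\dagger v}\bigr).
\end{equation}

We argue by induction on derivations. The map $k$ is an $S$-homomorphism into an algebra satisfying $\Eq$, which deals with $\Eq$ and the congruence rules for $S$. The congruence rule for actions is immediate, and the one for $\mu$ follows from~\eqref{eq:k}.

For $(\mathsf{R1})$, let $G=\mu v~p(v,\bar e)$. By Lemma~\ref{lem:sub}(i), \eqref{eq:nat} and~\eqref{eq:gsub},
\[
\epsilon(G)=\delta_{G/v}\bigl(p^\dagger(\epsilon(e_i))_i\bigr)=\epsilon\bigl(p^\dagger(\bar e)[G/v]\bigr).
\]
For $(\mathsf{R3})$, the induction hypothesis and~\eqref{eq:gsub} give $k(g)=k(e[g/v])=\delta_{[g]/v}(k(e))$. Since $[g]=[\mu v~e]$, this equals $k(\mu v~e)$ by~\eqref{eq:gsub} and~\eqref{eq:k}.
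\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wg}]
Applying $(\mathsf{R3})$ to an instance of $(\mathsf{R1})$ gives
\begin{equation}\label{eq:tight}
\mu v~p(v,\bar e)\equiv\mu v~p^\dagger(\bar e)\qquad\text{if $v$ is guarded in every $e_i$}.
\end{equation}

Next, every well-guarded $e$ is equivalent to a \emph{head form}: an $S$-term whose leaves are variables unguarded in $e$ and terms $ae'$ with $e'$ well-guarded. This follows by induction on $e$. In the case $\mu w~e$, a head form of $e$ has no leaf $w$. Substituting $\mu w~e$ for $w$ in it gives a head form of $\mu w~e$, by $(\mathsf{R1})$ and Lemma~\ref{lem:subcong}.

The lemma now follows by induction on terms. In the case $\mu v~e$, replace $e$ by a well-guarded term and then by a head form. This has the form $p(v,\bar e)$, where each $e_i$ is well-guarded and $v$ is guarded in it. Apply~\eqref{eq:tight}.
\end{proof}

Contexts are well defined by Lemma~\ref{lem:subcong}. They include the constants and projections, and are closed under composition, prefixing and $S$-operations. For the last of these, rename the argument variables of the defining terms to a common fresh tuple. This is possible because fewer than $\kappa$ variables are involved. Constants and prefixed contexts are guarded in all arguments, and $S$-operations preserve guardedness.

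\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item[(i)] Let $F$ be an $(n+1)$-ary context, guarded in $J\cup\{n+1\}$ where $J\subseteq\{1,\dots,n\}$. For each $\bar x\in\Alg^n$, the equation $y=F(\bar x,y)$ has a unique solution. As a function of $\bar x$, this solution is a context guarded in $J$.
\item[(ii)] If $F_1,\dots,F_n$ are $n$-ary contexts guarded in all arguments, then the system $x_j=F_j(\bar x)$ has a unique solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $c$ and $v_1,\dots,v_{n+1}$ define $F$ and witness its guardedness, then $\mu v_{n+1}~c$ defines a solution by $(\mathsf{R1})$. It is the only one by $(\mathsf{R3})$.

(ii) Use (i) to solve the last equation for $x_n$, and substitute the result into the others. This gives a system of the same kind with $n-1$ unknowns, whose solutions correspond bijectively to those of the original. Conclude by induction.
\end{proof}

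\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We use induction on $e$, for all $\theta$, together with~\eqref{eq:hat}.
\begin{itemize}
\item If $e=v_j$, take the $j$th projection. If $e$ is any other variable, take the constant $[e]$.
\item If $e=\sigma(\bar e)$, apply $\sigma$ to the contexts obtained for the $e_i$.
\item Let $e=ae'$ and $z=\sem{e'\theta}$, so that $\hX(e\theta)=aX(z)$. If $z\notin I$, take the constant $aY(z)$. If $z\in I$, then $X(z)=\hX(e'\theta)$, and we take $aC'$, where $C'$ is the context obtained for $e'$.
\item Let $e=\mu v~e'$, and let $C'$ be the context obtained for $e'$ and $\theta^+$. It is guarded in its last argument, as well as in the required ones. By $(\mathsf{R1})$ we have $e\theta\equiv e'\theta^+$, so soundness gives
\[
\hX(e\theta)=\hX(e'\theta^+)=C'\bigl(\hX(\theta),\hX(e\theta)\bigr).
\]
Take for $C$ the solution provided by Lemma~\ref{lem:finite}(i).
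\end{itemize}
If $W(e,\theta)\subseteq I$, the case $z\notin I$ never arises, and the construction rebuilds $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
(G1) Let the parametrisation be $\bar r$ and $(f_w)_{w\in W}$. For $\bar x\in\Alg^n$, let $X_{\bar x}$ be $f_w(\bar x)$ at $w\in W$ and $Y$ elsewhere. The valuations that follow the parametrisation and agree with $Y$ outside $W$ are exactly the $X_{\bar x}$ for which
\[
x_j=\widehat{X_{\bar x}}(r_j)\qquad(j=1,\dots,n).
\]
Represent $\zeta(r_j)$ by an $S$-term. The right-hand side is then an $S$-term in constants and in contexts $af_w(\bar x)$, so it is a context guarded in all arguments. Lemma~\ref{lem:finite}(ii) applies.

(G2) Let the parametrisations be $\bar r,(f_w)$ and $\bar s,(g_w)$. For unknown tuples $\bar x$ and $\bar y$, define
\begin{equation}\label{eq:two}
X_1(w)=\begin{cases}f_w(\bar x)&w\in W_1\\ g_w(\bar y)&w\in W_2\setminus W_1\\ Y(w)&\text{otherwise,}\end{cases}
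\qquad
X_2(w)=\begin{cases}g_w(\bar y)&w\in W_2\\ f_w(\bar x)&w\in W_1\setminus W_2\\ Y(w)&\text{otherwise.}\end{cases}
\end{equation}
The equations $x_j=\widehat{X_1}(r_j)$ and $y_l=\widehat{X_2}(s_l)$ form a finite system with guarded right-hand sides. Its solution gives the required valuations.

(G3) By Lemma~\ref{lem:wg} and soundness, each $z\in I$ is $\sem g$ for a well-guarded $g$. Lemma~\ref{lem:cut}, with the empty environment, provides an element $C\in\Alg$ that depends only on $I$, $Y$ and $g$. Every $X$ that solves $I$ and agrees with $Y$ outside $I$ satisfies $X(z)=\hX(g)=C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We use induction on $e$, for all $\theta$. For a variable the set is empty. The case $\sigma(\bar e)$ is Proposition~\ref{prop:glue}(c).

Let $e=ae'$. The set $\{\sem{e'\theta}\}\cup W(e',\theta)$ is solvable by the induction hypothesis and Proposition~\ref{prop:glue}(a) and (b). If $X$ solves it, then $X(\sem{e'\theta})=\hX(e'\theta)$. By Lemma~\ref{lem:cut}, this is the value at $\hX(\theta)$ of the context defined by $e'$. So a valid parametrisation of $W(e',\theta)$ over $\sem\theta$ extends to the additional point.

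Let $e=\mu v~e'$. By the induction hypothesis, $W(e,\theta)=W(e',\theta^+)$ is a block over $(\sem\theta,\sem{e\theta})$, say with contexts $f_w$. If $X$ solves it, then $\hX(e\theta)=C(\hX(\theta))$ by Lemma~\ref{lem:cut}, where $C$ is defined by $e$. The contexts $\bar x\mapsto f_w(\bar x,C(\bar x))$ therefore form a valid parametrisation over $\sem\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rsp}]
Let $\eta$ be the substitution $x_i\mapsto e_i$, and define a coalgebra on $\Exp$ by $\beta(g)=\epsilon(g\eta)$. Every $x_i$ is guarded in $g\eta$, so Lemma~\ref{lem:sub} gives $\epsilon(g\eta\phi)=B(h\mapsto h\phi)(\beta(g))$. Moreover, $g\phi\equiv g\eta\phi$. Hence $g\mapsto\sem{g\phi}$ is a homomorphism $(\Exp,\beta)\to(Z,\zeta)$, and so is $g\mapsto\sem{g\psi}$. By finality they are equal, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proofs from Section~\ref{sec:star}}

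\begin{lemma}\label{lem:starsound}
If $e\seq f$, then the translations of $e$ and $f$ are $\equiv$-equivalent, and so $\sem e=\sem f$.
\end{lemma}

\begin{proof}
The two sides of each equation in $(\mathsf{S1})$ and $(\mathsf{S2})$ have the same translation. The translations of $(\mathsf{S3})$, $(\mathsf{S4})$ and $(\mathsf{S5})$ are instances of~\eqref{eq:tight}, $(\mathsf{R1})$ and $(\mathsf{R3})$ respectively. The congruence rules follow from Lemma~\ref{lem:subcong}.
\end{proof}

Call a star expression \emph{normal} if $\bar e$ is guarded in each of its subexpressions $t^*(\bar e;\bar f)$.

\begin{lemma}\label{lem:normal}
Every star expression is $\seq$-equivalent to a normal one of the form $p(\one,\bar g)$, where $p$ is an $S$-term and $\bar g$ is guarded.
\end{lemma}

\begin{proof}
We use induction. The cases $\one$, $a$ and $\sigma(\bar e)$ are immediate. If $e\seq p(\one,\bar g)$ and $f\seq f'$, both in the stated form, then $ef\seq p(f',(g_lf')_l)$. Each $g_lf'$ is guarded, so this has the stated form.

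For a loop, use the induction hypothesis and $(\mathsf{S3})$ to obtain an equivalent $L=t^*(\bar e;\bar f)$ in which $\bar e$ is guarded and normal and each $f_j$ has the stated form. By $(\mathsf{S4})$, $L\seq t((e_iL)_i;\bar f)$, and each $e_iL$ is guarded and normal.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $p(\bar x;\bar y)$ be any shape, $\bar h$ a guarded family and $\bar f$ any family of star expressions. There is an expression $g$ such that, for every $k$, the equation
\[
R=p\bigl((h_iR)_i;(f_jk)_j\bigr)
\]
has $gk$ as its unique solution modulo $\seq$. If $p\in\mathcal L$, one can take $g=p^*(\bar h;\bar f)$.
\end{lemma}

\begin{proof}
Suppose $p\in\mathcal L$. Then $p^*(\bar h;\bar f)k$ is a solution by $(\mathsf{S4})$, $(\mathsf{S2})$ and $(\mathsf{S1})$, and any two solutions are equivalent by $(\mathsf{S5})$. In general, write $p$ as $t((p_l(\bar x))_l;(q_m(\bar y))_m)$ with $t\in\mathcal L$. By $(\mathsf{S2})$, the equation is equivalent to the one for $t$ with guarded bodies $p_l(\bar h)$ and exits $q_m(\bar f)$.
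\end{proof}

Call $k$ \emph{absorbing} if $k\seq k0$. In that case $kg\seq k$ for every $g$. The constant $0$ is absorbing, and absorbing expressions are closed under $S$-operations and under multiplication on the left.

For the rest of this appendix, $\Alg$ is the set of $\seq$-classes of absorbing expressions, with $v^\Alg=0$ and with actions acting by left multiplication. We let $D$ be the set of behaviours of absorbing expressions. The only permitted length is $1$, and the contexts are the maps $x\mapsto ex$ for star expressions $e$. We do not distinguish between a class and a chosen representative. By Lemma~\ref{lem:starsound}, $\hX(g)$ depends only on the $\seq$-class of $g$.

For normal $e$ and absorbing $k$, define $W(e,k)\subseteq D$ as follows, where $L=t^*(\bar e;\bar f)$:
\begin{gather*}
W(\one,k)=\emptyset,\qquad W(a,k)=\{\sem k\},\qquad W(\sigma(\bar e),k)=\textstyle\bigcup_iW(e_i,k),\\
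W(ef,k)=W(e,fk)\cup W(f,k),\qquad W(L,k)=\textstyle\bigcup_iW(e_i,Lk)\cup\bigcup_jW(f_j,k).
\end{gather*}

\begin{lemma}\label{lem:starcut}
Let $I\subseteq Z$, let $Y$ be a valuation, let $e$ be normal and let $k$ be absorbing. There is a star expression $c(e,k)$, guarded if $e$ is, such that
\[
\hX(ek)=c(e,k)\,\hX(k)
\]
for every $X$ that solves $I$ and agrees with $Y$ outside $I$. If $W(e,k)\subseteq I$, then $c(e,k)=e$.
\end{lemma}

\begin{proof}
Put $c(a,k)=a$ if $\sem k\in I$, and $c(a,k)=aY(\sem k)$ otherwise. With $L=t^*(\bar e;\bar f)$, put
\begin{gather*}
c(\one,k)=\one,\qquad c(\sigma(\bar e),k)=\sigma(c(e_i,k))_i,\qquad c(ef,k)=c(e,fk)\,c(f,k),\\
c(L,k)=t^*\bigl((c(e_i,Lk))_i;(c(f_j,k))_j\bigr).
\end{gather*}
The claims about guardedness and about $W(e,k)\subseteq I$ follow directly. We prove the equation by induction on $e$, for all $k$.

The case $\one$ is trivial, and $\sigma(\bar e)$ follows from~\eqref{eq:hat} and $(\mathsf{S2})$. For an action, $\hX(ak)=aX(\sem k)$. This is $a\hX(k)$ if $\sem k\in I$. Otherwise it is $aY(\sem k)$, which equals $aY(\sem k)\hX(k)$ because $Y(\sem k)$ is absorbing. For a product,
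\[
\hX(efk)=c(e,fk)\hX(fk)=c(e,fk)\,c(f,k)\hX(k).
\]
For a loop, $Lk\seq t((e_iLk)_i;(f_jk)_j)$. Hence $R=\hX(Lk)$ satisfies
\[
R=t\bigl((c(e_i,Lk)R)_i;(c(f_j,k)\hX(k))_j\bigr).
\]
The expressions $c(e_i,Lk)$ are guarded, so $R=c(L,k)\hX(k)$ by Lemma~\ref{lem:loop}.
\end{proof}

\begin{lemma}\label{lem:starstructure}
The algebra of absorbing classes, with these contexts and this set $D$, is a gluing structure.
\end{lemma}

\begin{proof}
We write $f_w$ and $g_w$ for expressions that define the contexts of the given parametrisations.

(G1) As in the proof of Lemma~\ref{lem:structure}, we must solve a single equation $x=\widehat{X_x}(r)$. Its right-hand side is an $S$-term in the elements $af_wx$ and in absorbing constants $m=m0$. Treat the former as bodies and the latter as exits. By Lemma~\ref{lem:loop}, the equation has a unique solution, and this solution has the form $h0$, so it lies in $\Alg$.

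(G2) Define $X_1$ and $X_2$ by~\eqref{eq:two}, with unknowns $x$ and $y$. The right-hand side of $y=\widehat{X_2}(s)$ is an $S$-term in the elements $ag_wy$ and $af_wx$ and in absorbing constants $m=mx$. By Lemma~\ref{lem:loop}, there is an expression $h$ such that $y=hx$ solves this equation for every $x$. After substituting $hx$ for $y$, the equation $x=\widehat{X_1}(r)$ has the form treated in (G1), so it has a solution in $\Alg$.

(G3) By Lemma~\ref{lem:normal}, each $z\in I$ is $\sem{e0}$ for some normal $e$. If $X$ solves $I$ and agrees with $Y$ outside $I$, then Lemma~\ref{lem:starcut} gives $X(z)=\hX(e0)=c(e,0)0$. This does not depend on $X$.
\end{proof}

\begin{lemma}\label{lem:starblocks}
For normal $e$ and absorbing $k$, the set $W(e,k)$ is a block over $\sem k$.
\end{lemma}

\begin{proof}
We use induction on $e$, for all $k$. The case $\one$ is trivial, and the cases $a$ and $\sigma(\bar e)$ are Proposition~\ref{prop:glue}(a) and (c).

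In the remaining cases, the set is the union of a block over $\sem k$ and a block over $\sem{hk}$. Here $h=f$ for a product $ef$, and $h=L$ for a loop $L$, where we also use Proposition~\ref{prop:glue}(c). The union is solvable by Proposition~\ref{prop:glue}(b). It contains $W(h,k)$, so every $X$ that solves it satisfies $\hX(hk)=h\hX(k)$ by Lemma~\ref{lem:starcut}. Multiplying the contexts of the block over $\sem{hk}$ by $h$ on the right therefore gives a valid parametrisation of the union over $\sem k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
(i) One direction is Lemma~\ref{lem:starsound}. For the other, assume that $\sem{e0}=\sem{f0}$ and that $e$ and $f$ are normal. By Lemma~\ref{lem:starblocks} and Proposition~\ref{prop:glue}(b), some $X$ solves $W(e,0)\cup W(f,0)$. By Lemma~\ref{lem:starcut}, the class of $e0$ is $\hX(e0)$ and the class of $f0$ is $\hX(f0)$. These are equal.

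(ii) By (i), it suffices to show that $\sem e=\sem f$ if and only if $\sem{eb0}=\sem{fb0}$. The forward implication follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:subcong}.

For the converse, let $\tau:B\Rightarrow B$ be the natural transformation that replaces every leaf $(b,x)$ by $u$. Let $\pi$ be the homomorphism from $(\Exp,\tau\circ\epsilon)$ to the final coalgebra. By naturality, $\sem-$ is a homomorphism $(\Exp,\tau\circ\epsilon)\to(Z,\tau\circ\zeta)$, so $\pi$ factors through $\sem-$.

By Lemma~\ref{lem:sub}(i), the process terms without $b$ form a subcoalgebra of $(\Exp,\epsilon)$. By Lemma~\ref{lem:sub}(ii), $g\mapsto g[b0/u]$ is a homomorphism from this subcoalgebra to $(\Exp,\tau\circ\epsilon)$. Finality gives $\sem g=\pi(g[b0/u])$ for every $g$ without $b$. So if $\sem{eb0}=\sem{fb0}$, then $\sem e=\pi(eb0)=\pi(fb0)=\sem f$.
\end{proof}

\end{document}
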